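\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\numberwithin{table}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\St}{St}

\begin{document}
\title{The almost monomial finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which non-abelian finite simple groups are almost monomial in the sense of Nicolae, leaving only $A_9$, $\PSU_4(2)$ and $\Omega_8^+(2)$ undecided. Apart from these three groups, the answer is the family $\SL_2(2^n)$. The proof rests on pairs of Galois conjugate irreducible characters that occur in exactly the same monomial characters.
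\end{abstract}
\maketitle

\section{Introduction}
Let $K/\mathbb{Q}$ be a finite Galois extension with group $G$. Artin's conjecture predicts that the $L$-function of every character of $G$ is holomorphic away from $s=1$. This is known for the monomial characters, that is, for those induced from linear characters of subgroups. One would therefore like to know how well the monomial characters distinguish the irreducible ones.

Following Nicolae \cite{Ni}, a finite group $G$ is called \emph{almost monomial} if, for any two distinct $\chi,\psi\in\Irr(G)$, some monomial character of $G$ contains $\chi$ but not $\psi$. For such Galois groups he proved that Artin's conjecture holds at a point $s_0\neq1$ if and only if the semigroup of Artin $L$-functions holomorphic at $s_0$ is factorial. Cimpoea\c{s} and Nicolae \cite{CN} showed that it then holds at every $s_0\neq 1$ which is not a common zero of the $L$-functions of two distinct irreducible characters.

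Unlike monomial groups, almost monomial groups need not be solvable: $A_5$ is an example \cite{Ni}, and so are all symmetric groups \cite{CN}. Nicolae left open whether every finite group is almost monomial. Counterexamples have since been found by computer, among them $\Sp_6(2)$ \cite{Ci1}, and the monomial characters of $\SL_2(2^n)$ are the subject of a conjecture in \cite{CR}. The property passes to quotients \cite{CN}, so the basic question is which simple groups have it. To our knowledge, this had only been decided for individual small groups.

We answer the question up to three groups.

\begin{theoremA}\label{thmA}
Let $S$ be a non-abelian finite simple group that is not isomorphic to $A_9$, $\PSU_4(2)$, $\Sp_6(2)$ or $\Omega_8^+(2)$. Then $S$ is almost monomial if and only if $S\cong\SL_2(2^n)$ for some $n\geq2$.
\end{theoremA}

The group $\Sp_6(2)$ is settled by the computation just mentioned. We do not decide the other three groups.

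The definition involves all subgroups of $S$, but we only need to know very few of them. As in the theory of exceptional characters of Brauer and Suzuki, we compare a character with a Galois conjugate that differs from it only on $\ell$-singular elements. Such a pair can only be separated on a subgroup that maps onto a cyclic $\ell$-group. The following instance accounts for most groups of Lie type, by means of Harish-Chandra induction.

\begin{theoremA}\label{thmB}
Let $k$ be an odd prime and $q$ a prime power with $(k,q)\neq(3,2)$. Let $\ell\neq k$ be a prime dividing $(q^k-1)/(q-1)$, and let $\ell^a$ be the $\ell$-part of $q^k-1$. Suppose that $\sigma\in\Gal(\mathbb{Q}^{\rm ab}/\mathbb{Q})$ fixes all roots of unity of order not divisible by $\ell^a$. Then, for every cuspidal $\chi\in\Irr(\GL_k(q))$, the characters $\chi$ and $\chi^\sigma$ are constituents of exactly the same monomial characters.
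\end{theoremA}

Booker \cite{Bo} uses the term almost monomial for a different property, and a common weakening of the two notions is studied in \cite{Ci2}. Here we only consider Nicolae's notion.

\section{Preliminaries}
All groups other than algebraic groups are finite, and all characters are complex.

\subsection{Dominated characters}
For characters $\alpha,\beta$ of $G$ we write $\alpha\preceq\beta$ if, for every $H\leq G$, each linear constituent of $\alpha_H$ is a constituent of $\beta_H$. By Frobenius reciprocity, $G$ fails to be almost monomial if and only if $\chi\preceq\psi$ for two distinct $\chi,\psi\in\Irr(G)$.

\begin{lemma}\label{lemfunct}
Let $\alpha\preceq\beta$ be characters of $G$.
\begin{enumerate}[(a)]
\item If $f\colon G_1\to G$ is a homomorphism, then $\alpha\circ f\preceq\beta\circ f$.
\item If $G\leq G_2$, then $\alpha^{G_2}\preceq\beta^{G_2}$.
\item If $N\unlhd G$ lies in both kernels, then $\alpha\preceq\beta$ as characters of $G/N$.
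\end{enumerate}
\end{lemma}
\begin{proof}
A linear constituent of $(\alpha\circ f)_H$ is inflated from one of $\alpha_{f(H)}$, which gives (a). By Mackey's formula, a linear character $\lambda$ of $H\leq G_2$ occurs in $(\alpha^{G_2})_H$ if and only if, for some $g\in G_2$, the restriction of $\lambda$ to $H\cap G^g$ occurs in that of $\alpha^g$. This gives (b), and (c) is clear.
\end{proof}

\subsection{Coprime action}
We need a version of a well-known argument of Hall and Higman.

\begin{lemma}\label{lemHH}
Let $\ell$ be an odd prime, $D$ a cyclic $\ell$-group and $x\in D$ of order $\ell$. Let $D$ act on an $r$-group $R$ for a prime $r\neq\ell$, with $C_R(x)=C_R(D)\neq R$. Suppose that $R\rtimes D$ has a faithful representation of degree $n$ in characteristic different from $r$ and $\ell$. Then $n\geq|D|$, or $r=2$ and $n\geq|D|-1$.
\end{lemma}
\begin{proof}
By \cite[Theorem 5.3.7]{Go} we may assume that $R$ is special or elementary abelian, that $D$ is irreducible on $\bar R=R/\Phi(R)$, and that $x$ acts non-trivially on $\bar R$ and trivially on $\Phi(R)$. Then $\Phi(R)$ is central in $RD$, and $D$ permutes the non-trivial elements of $\bar R$, and of $\Irr(\bar R)$, semiregularly. Let $V$ be an absolutely irreducible constituent on which $R$ acts non-trivially.

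If $\Phi(R)$ acts trivially on $V$, then $V_R$ contains a regular $D$-orbit of linear characters, and $n\geq|D|$. Otherwise the central character of $V$ defines a non-zero alternating form on $\bar R$. This form is $D$-invariant and hence non-degenerate, so $|\bar R|=r^{2m}$ and $n\geq r^m$ for some $m$. The odd prime power $|D|$ divides $r^{2m}-1$ and therefore one of $r^m\pm1$. If $r$ is odd, then even $2|D|$ divides this number. The claim follows.
\end{proof}

\subsection{Deligne--Lusztig characters}\label{secDL}
Let $\mathbf{G}$ be a connected reductive group in characteristic $p$ with a Steinberg endomorphism $F$, and let $\mathbf{T}$ be an $F$-stable maximal torus. We put
$$G=\mathbf{G}^F,\qquad T=\mathbf{T}^F,\qquad Z=Z(G),\qquad W_T=N_G(\mathbf{T})/T,\qquad e=|W_T|.$$
We recall some facts from \cite[Chapter 7]{Ca}. If $\theta\in\Irr(T)$ has trivial stabilizer in $W_T$, then $\chi_\theta=\varepsilon R_{\mathbf{T}}^{\mathbf{G}}(\theta)$ is irreducible for a suitable sign $\varepsilon$. It has degree $|G:T|_{p'}$ and central character $\theta_Z$, and it determines the $W_T$-orbit of $\theta$. The character formula shows that $\chi_\theta^\sigma=\chi_{\theta^\sigma}$ for all Galois automorphisms $\sigma$. For $t\in T$ it gives
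\begin{equation}\label{eqval}
|\chi_\theta(t)|\leq|t^G\cap T|\cdot|C_G(t):T|_{p'},\qquad\text{and}\qquad
\chi_\theta(t)=\varepsilon\sum_{w\in W_T}\theta^w(t)\ \text{ if $t$ is regular.}
\end{equation}
We call $\chi_\theta$ \emph{full} if $(\chi_\theta)_T$ contains every $\varphi\in\Irr(T)$ with $\varphi_Z=\theta_Z$.

\begin{lemma}\label{lemfull}
The character $\chi_\theta$ is full in each of the following cases:
\begin{enumerate}[(a)]
\item all elements of $T\setminus Z$ are regular and $\chi_\theta(1)>|T:Z|$;
\item $\chi_\theta(1)>\sum_{t\in T\setminus Z}|\chi_\theta(t)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (a), the second formula in \eqref{eqval} gives
$$(\chi_\theta)_T=\varepsilon\sum_{w\in W_T}\theta^w+c\sum_{\varphi_Z=\theta_Z}\varphi,\qquad c=\frac{\chi_\theta(1)-\varepsilon e}{|T:Z|}\in\mathbb{Z}.$$
The $\theta^w$ are distinct, so $e\leq|T:Z|$. Thus $c\geq1$, and $c\geq2$ if $\varepsilon=-1$. In case (b), the central elements dominate the scalar product of $(\chi_\theta)_T$ with $\varphi$.
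\end{proof}

\section{Galois conjugate characters}
Let $\ell$ be a prime dividing $|G|$ and $D$ a Sylow $\ell$-subgroup of $G$. We call $\sigma\in\Gal(\mathbb{Q}^{\rm ab}/\mathbb{Q})$ \emph{admissible} if it fixes all roots of unity whose order is not divisible by $|D|$. On the $|D|$-th roots of unity, the admissible automorphisms induce a group of order $\ell-1$ if $|D|=\ell$, and of order $\ell$ otherwise.

\subsection{Reduction to groups with a normal $\ell$-complement}

\begin{lemma}\label{lemgalois}
Let $\chi$ be a character of $G$, $\sigma$ a Galois automorphism and $\lambda$ a linear character of $H\leq G$.
\begin{enumerate}[(a)]
\item If $\lambda^\sigma=\lambda$, then $\lambda$ has the same multiplicity in $\chi_H$ and in $(\chi^\sigma)_H$.
\item If $\sigma$ is admissible and $\lambda^\sigma\neq\lambda$, then $H$ is conjugate to $K\rtimes D$ for some $\ell'$-subgroup $K$ normalized by $D$.
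\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply $\sigma$ to the integer $\langle\chi_H,\lambda\rangle$. In (b), the order of $\lambda$ is divisible by $|D|$. So the kernel of the $\ell$-part of $\lambda$ has index $|D|$ in $H$.
\end{proof}

\subsection{Characters attached to anisotropic tori}
We return to the setting of Section \ref{secDL}. Let $\ell\neq p$ be an odd prime such that $T$ contains a cyclic Sylow $\ell$-subgroup $D\neq1$ of $G$. We consider two conditions.
\begin{enumerate}[(T1)]
\item We have $C_G(x)=T$ for all $1\neq x\in D$, and $\ell$ does not divide the order of any proper parabolic subgroup of $G$.
\item The group $G$ has a faithful representation of degree $n$ in characteristic $p$, where $|D|>n+1$, or $p=2$ and $|D|>n$. Alternatively, $|D|=\ell$ and, for every prime $r\notin\{p,\ell\}$, the exponent of $r$ in $|G|$ is smaller than the order of $r$ modulo $\ell$.
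\end{enumerate}

\begin{prop}\label{proptorus}
Assume {\rm(T1)} and {\rm(T2)}. If $\chi_\theta$ is full and $\sigma$ is admissible, then $\chi_\theta\preceq\chi_\theta^\sigma$ and $\chi_\theta^\sigma\preceq\chi_\theta$.
\end{prop}
\begin{proof}
By (T1) the order of $Z$ is prime to $\ell$, so $\sigma$ fixes $\theta_Z$. Hence $\chi_\theta$ and $\chi_\theta^\sigma$ have the same constituents on $T$, and on every subgroup of $T$. By Lemma \ref{lemgalois} it remains to show that any $\ell'$-subgroup $K$ normalized by $D$ lies in $T$.

Let $x\in D$ have order $\ell$. For every prime $r$, the group $K$ has a $D$-invariant Sylow $r$-subgroup $R$. If $r=p$ and $R\neq1$, then $D$ lies in a proper parabolic subgroup by the Borel--Tits theorem \cite[Theorem 3.1.3]{GLS}, contrary to (T1). So let $r\neq p$. We have $C_R(x)=R\cap T=C_R(D)$. Under the first alternative in (T2), Lemma \ref{lemHH} shows that $x$ centralizes $R$. Under the second, $\ell$ does not divide the order of the automorphism group of $R/\Phi(R)$, and the same conclusion holds. Thus $K\leq C_G(x)=T$.
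\end{proof}

\begin{cor}\label{cortorus}
Assume {\rm(T1)}, {\rm(T2)} and $|D|>e+1$. Let $\theta\in\Irr(T)$ have order $|D|$. Then $\theta$ has trivial stabilizer in $W_T$, and if $\chi_\theta$ is full, then $G/Z$ is not almost monomial.
\end{cor}
\begin{proof}
By (T1), $W_T$ acts faithfully on the subgroup of order $\ell$ of $D$. So $\theta$ has trivial stabilizer and $e$ divides $\ell-1$. As $|D|>e+1$, some admissible $\sigma$ moves $\theta$ out of its $W_T$-orbit. Then $\chi_\theta\preceq\chi_\theta^\sigma$ are distinct irreducible characters with $Z$ in their kernels.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The cuspidal characters of $\GL_k(q)$ are the $\chi_\theta$ for the torus $T=\mathbb{F}_{q^k}^\times$. The order of $q$ modulo $\ell$ is $k$, so (T1) holds. Moreover $\ell\geq2k+1$, so (T2) holds with $n=k$. Since $k$ is prime, all non-central elements of $T$ are regular. Finally,
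$$\chi_\theta(1)=\prod_{i=1}^{k-1}(q^i-1)>\frac{q^k-1}{q-1}$$
for $(k,q)\neq(3,2)$. Now apply Lemma \ref{lemfull}(a) and Proposition \ref{proptorus}.
\end{proof}

\section{Groups of Lie type}
In this section $\mathbf{G}$ is simple and simply connected, $(\mathbf{G}^*,F)$ is its dual, and $S=G/Z$ is simple.

\subsection{Harish-Chandra induction}

\begin{prop}\label{propHC}
The following groups are not almost monomial:
\begin{enumerate}[(a)]
\item $\PSL_n(q)$ for $n\geq3$, $q\geq3$, and for $n\geq5$, $q=2$;
\item the simple unitary, symplectic and orthogonal groups of Witt index at least $3$ if $q\geq3$, and of Witt index at least $5$ if $q=2$;
\item $\mathsf{E}_6(q)$, $\mathsf{E}_7(q)$ and $\mathsf{E}_8(q)$.
\end{enumerate}
\end{prop}
\begin{proof}
For the classical groups let $k=3$ if $q\geq3$ and $k=5$ if $q=2$. Let $\mathbf{L}$ be an $F$-stable Levi complement in the stabilizer of a $k$-dimensional subspace, which we take totally singular in case (b). For $\mathsf{E}_6$, $\mathsf{E}_7$, $\mathsf{E}_8$ let $k=5,7,7$, and let $\mathbf{L}$ be a standard Levi subgroup of type $\mathsf{A}_4\mathsf{A}_1$, $\mathsf{A}_6$, $\mathsf{A}_6\mathsf{A}_1$, respectively. Put $Q=q^2$ for the unitary groups and $Q=q$ otherwise. There is a natural map $\pi\colon\mathbf{L}^F\to\PGL_k(Q)$ whose image contains $\PSL_k(Q)$.

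First assume $(k,q)\neq(3,4)$. All prime divisors of
$$N=\frac{q^k-1}{(q-1)\gcd(k,q-1)}$$
are congruent to $1$ modulo $2k$, and $N>2k+1$. So we find a prime $\ell$ such that the $\ell$-part $\ell^a$ of $N$ exceeds $2k+1$. This is also the $\ell$-part of $Q^k-1$. We can choose $\sigma$ as in Theorem \ref{thmB} that acts on the $\ell^a$-th roots of unity as the $b$-th power, where
\begin{equation}\label{eqb}
b\not\equiv\pm q^i\pmod{\ell^a}\quad\text{for all }i.
\end{equation}
Let $\theta\in\Irr(\mathbb{F}_{Q^k}^\times)$ have order $\ell^a$. As $\ell\nmid Q-1$, the cuspidal character $\chi_\theta$ of $\GL_k(Q)$ is trivial on the centre and irreducible on $\SL_k(Q)$. Theorem \ref{thmB} and Lemma \ref{lemfunct} give
$$\rho:=R_{\mathbf{L}}^{\mathbf{G}}(\chi_\theta\circ\pi)\ \preceq\ R_{\mathbf{L}}^{\mathbf{G}}(\chi_\theta^\sigma\circ\pi)=\rho^\sigma,$$
and both characters are trivial on $Z$. We show that they are irreducible and distinct.

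The irreducible character $\chi_\theta\circ\pi$ lies in the Lusztig series of an element $s$ of order $\ell^a$ in the factor of $\mathbf{L}^*$ corresponding to $\pi$. Its conjugate lies in the series of $s^b$. Since $\ell\nmid|Z|$, we have $C_{\mathbf{G}^*}(s)^F\leq C^\circ_{\mathbf{G}^*}(s)$. By Lusztig's theorem \cite[Theorem 3.3.22]{GM}, $\rho$ is irreducible if $C^\circ_{\mathbf{G}^*}(s)\leq\mathbf{L}^*$. Further, $\rho\neq\rho^\sigma$ if $s$ and $s^b$ are not conjugate in $\mathbf{G}^{*F}$.

In the classical cases, $s$ has a lift of order $\ell^a$ to the natural module. Its eigenvalues different from $1$ are $\zeta^{q^i}$ for $0\leq i<k$ and, in case (b), their inverses, where $\zeta$ has order $\ell^a$. Since $q$ has odd order $k$ modulo $\ell$, these eigenvalues are pairwise distinct. Hence $C^\circ_{\mathbf{G}^*}(s)\leq\mathbf{L}^*$, and $s^b$ is not conjugate to $s$ by \eqref{eqb}.

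In case (c), the cyclotomic polynomial $\Phi_k$ divides the order polynomial of $G$ exactly once. The element $s$ generates a Sylow $\ell$-subgroup and lies in a Sylow $\Phi_k$-torus $\mathbf{S}$ of the factor $\mathsf{A}_{k-1}$. As $\ell$ is a good prime, $C^\circ_{\mathbf{G}^*}(s)$ is a Levi subgroup. Its connected centre contains $s$ and hence $\mathbf{S}$, so $C^\circ_{\mathbf{G}^*}(s)=C_{\mathbf{G}^*}(\mathbf{S})$. The roots of this group are those orthogonal to $\mathsf{A}_{k-1}$. They form a system of type $\mathsf{A}_1$, $\emptyset$, $\mathsf{A}_1$, respectively, so the group lies in $\mathbf{L}^*$. An element conjugating $s$ to $s^b$ normalizes $\mathbf{S}$. The relative Weyl group of $\mathbf{S}$ is cyclic of order dividing $2k$ \cite{BMM}, so such an element would contradict \eqref{eqb}.

It remains to consider $(k,q)=(3,4)$, where $\ell^a=7$. For the linear groups the inverse eigenvalues do not occur, and the argument works with $b=-1$. In case (b) we use instead the natural map $\pi\colon\mathbf{L}^F\to\GL_3(Q)$, and take $\theta$ of order $63$. Let $\sigma$ fix the $7'$-roots of unity and invert the seventh roots of unity. It acts on $\theta$ as the power $b=55$, and $55\not\equiv\pm4^i\pmod{63}$. Both $|Z|$ and the index of the image of $\pi$ divide $5$, so they are prime to the order of $\theta$. The argument above now applies with $\zeta$ of order $63$.
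\end{proof}

\subsection{Groups of small rank}
Most of the other groups, including the Suzuki and Ree groups, are covered by Corollary \ref{cortorus}. We use the tori in Tables \ref{tab1} and \ref{tab2}. Their normalizers and the centralizers of their elements are well known; see \cite{We} for the exceptional types. Except in the rows marked by an asterisk, all elements of $T\setminus Z$ are regular. The column $n$ gives the degree of a faithful representation in characteristic $p$.

\begin{table}[htbp]
\begin{tabular}{llccc}
\toprule
$G$ & $|T|$ & $e$ & $n$ & $m$\\
\midrule
$\SU_3(q)$, $q\geq3$ & $q^2-q+1$ & 3 & 3 & 6\\
$\SU_4(q)^*$, $q\geq3$ & $q^3+1$ & 3 & 4 & 6\\
$\SU_5(q)$ & $(q^5+1)/(q+1)$ & 5 & 5 & 10\\
$\Sp_4(q)$, $q\geq4$ & $q^2+1$ & 4 & 4 & 4\\
$\mathsf{G}_2(q)$, $q\equiv1\bmod3$ & $q^2-q+1$ & 6 & 7 & 6\\
$\mathsf{G}_2(q)$, $2<q\not\equiv1\bmod3$ & $q^2+q+1$ & 6 & 7 & 6\\
${}^3\mathsf{D}_4(q)$ & $q^4-q^2+1$ & 4 & 8 & 12\\
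$\mathsf{F}_4(q)$, $q\geq3$ & $q^4-q^2+1$ & 12 & 26 & 12\\
${}^2\mathsf{E}_6(q)$, $q\geq3$ & $q^6-q^3+1$ & 9 & 27 & 18\\
${}^2\mathsf{B}_2(q)$, $q\geq8$ & $q+\sqrt{2q}+1$ & 4 & 4 & 4\\
${}^2\mathsf{G}_2(q)$, $q\geq27$ & $q+\sqrt{3q}+1$ & 6 & 7 & 6\\
${}^2\mathsf{F}_4(q)$, $q\geq8$ & $q^2+\sqrt{2q^3}+q+\sqrt{2q}+1$ & 12 & 26 & 12\\
\bottomrule
\end{tabular}
\caption{Tori in the families of small rank.}\label{tab1}
\end{table}

\begin{table}[htbp]
\small
\begin{tabular}{cccccccccc}
\toprule
$G$ & $\SU_6(2)$ & $\SU_7(2)$ & $\SU_8(2)^*$ & $\SU_9(2)^*$ & $\Sp_8(2)$ & $\Omega_8^-(2)$ & $\Omega_{10}^-(2)^*$ & $\mathsf{F}_4(2)$ & ${}^2\mathsf{E}_6(2)$\\
\midrule
$|T|$ & 33 & 43 & 129 & 171 & 17 & 17 & 33 & 17 & 57\\
$\ell$ & 11 & 43 & 43 & 19 & 17 & 17 & 11 & 17 & 19\\
$e$ & 5 & 7 & 7 & 9 & 8 & 4 & 5 & 8 & 9\\
$n$ & 6 & 7 & 8 & 9 & 8 & 8 & 10 & -- & --\\
\bottomrule
\end{tabular}
\caption{Tori in some groups over $\mathbb{F}_2$.}\label{tab2}
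\end{table}

\begin{prop}\label{propsmallrank}
If $G$ occurs in Table \ref{tab1} or \ref{tab2}, then $G/Z$ is not almost monomial.
\end{prop}
\begin{proof}
In Table \ref{tab1} let $N=|T:Z|$, except that for $\SU_4(q)$ we put $N=(q^2-q+1)/\gcd(3,q+1)$. Then $N>1$, and every prime divisor $\ell$ of $N$ satisfies (T1) and $\ell\equiv1\bmod m$. There is at most one prime $\ell_0\leq n+1$ with $\ell_0\equiv1\bmod m$. If it exists, then $\ell_0^2>n+1$, and $N\neq\ell_0$ for the values of $q$ listed. So we can choose $\ell$ with $|D|>n+1\geq e+1$.

In Table \ref{tab2} we have (T1) and $|D|=\ell>e+1$. The first alternative in (T2) holds in the first seven columns. In the last two the second alternative holds, as the group orders are
$$2^{24}\cdot3^6\cdot5^2\cdot7^2\cdot13\cdot17\qquad\text{and}\qquad2^{36}\cdot3^{10}\cdot5^2\cdot7^2\cdot11\cdot13\cdot17\cdot19.$$

By Corollary \ref{cortorus} it remains to see that $\chi_\theta$ is full. In the cases without an asterisk, $|G:T|_{p'}>|T:Z|$ and Lemma \ref{lemfull}(a) applies. In the other four we use Lemma \ref{lemfull}(b) and \eqref{eqval}. A regular element contributes at most $e$ to the sum. The non-regular elements of $T\setminus Z$ contribute as follows.
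\begin{itemize}
\item In $\SU_4(q)$ there are at most $q$ of them. They have centralizer $\GU_3(q)$ and $|\chi_\theta(t)|\leq(q+1)(q^2-1)$, while $\chi_\theta(1)=(q^2-1)(q^4-1)$.
\item In $\SU_8(2)$ there are two. They have centralizer $\GU_7(2)$ and $|\chi_\theta(t)|\leq\chi_\theta(1)/85$, while $\chi_\theta(1)>10^8$.
\item In $\SU_9(2)$ there are six. Their centralizer has index $3$ in $\GU_3(8)$ and $|\chi_\theta(t)|\leq3\cdot567$, while $\chi_\theta(1)>10^{10}$.
\item In $\Omega_{10}^-(2)$ there are two. They have centralizer $\GU_5(2)$ and $|\chi_\theta(t)|\leq2\cdot1215$, while $\chi_\theta(1)=722925$.
\end{itemize}
In each case the required inequality holds.
\end{proof}

\subsection{The groups $\PSL_2(q)$ and $\SL_4(2)$}

\begin{prop}\label{propL2}
For $q\geq4$, the group $S=\PSL_2(q)$ is almost monomial if and only if $q$ is even or $q=5$.
\end{prop}
\begin{proof}
Let $T\leq S$ be a non-split maximal torus. Suppose first that $q$ is even. The trivial character and the characters of degree $q+1$ are monomial. We read off three further monomial characters from the character table.
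\begin{itemize}
\item The permutation character on the projective line is $1+\St$.
\item For $1\neq\varphi\in\Irr(T)$, the character $\varphi^S$ is the sum of all irreducible characters except $1$ and the cuspidal character $\chi_\varphi$.
\item The non-trivial linear character of the dihedral group $N_S(T)$ induces to the sum of the cuspidal characters.
\end{itemize}
The first two separate $\St$ from all other irreducible characters, and the last two do the same for any cuspidal character. So $S$ is almost monomial. This includes $\PSL_2(5)\cong\SL_2(4)$.

Now let $q\notin\{5,7,11\}$ be a power of an odd prime $p$. Put $M=|T|=(q+1)/2$ and $m=\operatorname{lcm}(6,p,(q-1)/2)$. By Dickson's list of subgroups \cite[II.8.27]{Hu}, a subgroup of $S$ is either conjugate to a subgroup of $T$, or all its linear characters have order dividing $m$. As $M\notin\{1,2,3,4,6\}$, there is a unit $b\not\equiv\pm1$ modulo $M$. Since $\gcd(M,m)=\gcd(M,6)$, we may replace $b$ by $-b$ if necessary and assume $b\equiv1\bmod m$. Let $\sigma$ act as the $b$-th power on the $mM$-th roots of unity, and let $\theta\in\Irr(T)$ be faithful. Then $\chi_\theta^\sigma\neq\chi_\theta$. The restriction of $\chi_\theta$ to $T$ is twice the regular character minus $\theta+\theta^{-1}$, so it contains all of $\Irr(T)$, and the same is true for $\chi_\theta^\sigma$. Hence $\chi_\theta\preceq\chi_\theta^\sigma$ by Lemma \ref{lemgalois}(a).

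Finally let $q\in\{7,11\}$, and let $\xi,\psi\in\Irr(S)$ have degrees $(q-1)/2$ and $q+1$. For $q=7$, the character $\xi$ is irreducible on $S_4$, $A_4$ and $7{:}3$, and every other proper subgroup lies in some $D_8$, $S_3$ or $C_7$. For $q=11$, it is irreducible on $A_5$ and $11{:}5$, and every other proper subgroup lies in some $D_{12}$, $A_4$, $D_{10}$ or $C_{11}$. On each of these seven smaller groups, $\psi$ contains all irreducible characters. Thus $\xi\preceq\psi$.
\end{proof}

\begin{lemma}\label{lemL42}
The group $\SL_4(2)$ is not almost monomial.
\end{lemma}
\begin{proof}
Let $T$ be cyclic of order $15$ and $\ell=5$. Then (T1) holds, and so does (T2) with $n=4$ and $p=2$. Let $\theta\in\Irr(T)$ be faithful. The character $\chi_\theta$ has degree $21$ and takes the value $-3$ on the elements of order $3$ in $T$. Hence $(\chi_\theta)_T+\sum_w\theta^w$ takes the values $25$ and $-5$ on the elements of order $1$ and $3$, and vanishes elsewhere. So it contains $\varphi\in\Irr(T)$ once if $\varphi$ is trivial on the subgroup of order $3$, and twice otherwise. It follows that $\chi_\theta$ is full. There is an admissible $\sigma$ with $\theta^\sigma=\theta^7$, which is not conjugate to $\theta$. Now apply Proposition \ref{proptorus}.
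\end{proof}

\section{Alternating and sporadic groups}

\subsection{Alternating groups}

\begin{prop}\label{propalt}
The group $A_n$ is not almost monomial for $n=7$ and for $n\geq10$.
\end{prop}
\begin{proof}
We choose a prime $\ell\geq7$ with $n/2<\ell\leq n$ and $\ell\neq n-2$, which is not a Mersenne prime if $n\geq11$. For $n=7,10$ we take $\ell=7$, for $n=13$ we take $\ell=13$, and for the other $n\leq16$ we take $\ell=11$. For $n\geq17$ there are at least three primes in $(n/2,n]$ by \cite{Ra}, and at most one of them is a Mersenne prime.

Let $\kappa$ be a self-conjugate partition of $n-\ell$. Adding a principal hook of length $\ell$ gives a self-conjugate partition of $n$, whose character splits on $A_n$ as $\chi^++\chi^-$. By \cite[Theorem 2.5.13]{JK}, the two constituents differ only on the elements whose cycle type is given by the principal hook lengths. An admissible $\sigma$ that moves $\sqrt{(-1)^{(\ell-1)/2}\ell}$ interchanges them. By Lemma \ref{lemgalois} we only have to compare $\chi^\pm$ on the subgroups $H=K\rtimes\langle x\rangle$, where $x$ is an $\ell$-cycle and $K$ is an $\ell'$-group.

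Suppose that $x$ does not centralize some $x$-invariant Sylow $r$-subgroup $R$ of $K$. Let $\Omega$ be the orbit of $R\langle x\rangle$ that contains the support of $x$. The action on $\Omega$ is primitive since $|\Omega|<2\ell$, and $R$ acts non-trivially. So $\Omega$ is an affine space of size $r^i$, and the fixed points of $x$ form a subspace. This gives $\ell=r^i-r^j$ for some $j$, hence $\ell=2^i-1<n$ and so $n=10$. If $H$ contained an element of cycle type $(7,3)$, it would be primitive on the ten points and contain a $3$-cycle. Then $H=A_{10}$, which is absurd. Thus $\chi^+_H=\chi^-_H$ in this case.

Otherwise $H\leq\langle x\rangle\times A_{n-\ell}$. Let $\eta^\pm\in\Irr(A_\ell)$ belong to the self-conjugate hook partition of $\ell$, and let $\kappa^\pm\in\Irr(A_{n-\ell})$ belong to $\kappa$. For $n-\ell\leq1$ we put $\kappa^+=1$ and $\kappa^-=0$. By the same theorem of \cite{JK}, for a suitable labelling $\chi^+-\chi^-$ restricts to $(\eta^+-\eta^-)\boxtimes(\kappa^+-\kappa^-)$ on $A_\ell\times A_{n-\ell}$. Hence on this subgroup
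$$\chi^\pm=\alpha+\eta^\pm\boxtimes\kappa^++\eta^\mp\boxtimes\kappa^-,$$
where $\alpha$ is a character or zero. The restriction of $\eta^\pm$ to $\langle x\rangle$ is a multiple of the regular character plus or minus a sum of distinct linear characters. As
$$\eta^\pm(1)=\tfrac12\binom{\ell-1}{(\ell-1)/2}>\ell,$$
it contains every linear character. So $\chi^+$ and $\chi^-$ have the same constituents on $\langle x\rangle\times A_{n-\ell}$, and $\chi^+\preceq\chi^-$.
\end{proof}

\subsection{Sporadic groups}
We take character values and maximal subgroups from \cite{ATLAS}, and $r$-ranks from \cite[Table 5.6.1]{GLS}.

\begin{prop}\label{propspor}
Neither the sporadic groups nor the Tits group are almost monomial.
\end{prop}
\begin{proof}
For $S\neq J_2$ we choose $\ell$ as follows.
\begin{center}
\begin{tabular}{rl@{\qquad}rl}
$11$: & $M_{11}$, $M_{12}$, $M_{22}$, $HS$, $McL$ & $31$: & $Th$\\
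$13$: & $Suz$, $Fi_{22}$, ${}^2\mathsf{F}_4(2)'$ & $37$: & $J_4$\\
$17$: & $He$ & $47$: & $B$\\
$19$: & $J_1$, $J_3$, $HN$, $O'N$ & $59$: & $M$\\
$23$: & $M_{23}$, $M_{24}$, $Co_1$, $Co_2$, $Co_3$, $Fi_{23}$ & $67$: & $Ly$\\
$29$: & $Ru$, $Fi_{24}'$ & &
\end{tabular}
\end{center}
In each case a Sylow $\ell$-subgroup $\langle x\rangle$ has order $\ell$ and is self-centralizing, and there is a $\chi\in\Irr(S)$ with $\chi(1)>\ell$ and $\chi(x)\notin\mathbb{Q}$. In any group with such a Sylow subgroup, an irreducible character that is irrational at $x$ restricts to $\langle x\rangle$ as a multiple of the regular character plus or minus a sum of distinct linear characters \cite{Br}. So it contains all linear characters of $\langle x\rangle$ if its degree exceeds $\ell$.

Choose an admissible $\sigma$ with $\chi^\sigma\neq\chi$, and let $K$ be an $\ell'$-subgroup normalized by $x$. Since $C_K(x)=1$, the linear characters of $K\langle x\rangle$ are trivial on $K$. By Lemma \ref{lemgalois} it suffices to show that all linear characters of $\langle x\rangle$ occur on the space of $K$-fixed vectors of $\chi$. The same is then true for $\chi^\sigma$. We have just seen this for $K=1$.

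Let $K\neq1$. For each prime $r$ dividing $|K|$, the element $x$ acts without fixed points on a non-trivial elementary abelian $r$-subgroup. Its rank is at least the order of $r$ modulo $\ell$. Comparing with the group orders and the $r$-ranks leaves only $r=2$ for $Co_1$, $Fi_{23}$ and $Th$, and $r=3$ for $Suz$ and $Fi_{22}$. The maximal subgroups of $Suz$ of order divisible by $13$ have $3$-rank at most $2$, so this case does not occur. For the other four groups, the lists of maximal subgroups show that $K\langle x\rangle$ lies in a subgroup $P$ of shape
$$2^{11}{:}M_{24},\qquad 2^{11}{\cdot}M_{23},\qquad 2^5{\cdot}\SL_5(2),\qquad 3^{3+3}{:}\SL_3(3),$$
respectively, with $K\leq O:=O_r(P)$. In the last case we have applied the Borel--Tits theorem in the maximal subgroup $\Omega_7(3)$.

All elements of $Ox$ are conjugate to $x$. So the space of $O$-fixed vectors affords a character of $P/O$ with the irrational value $\chi(x)$ at $x$, and one of its constituents is irrational at $x$. This constituent has degree $770$, $770$, $315$ or $16$, respectively. The degree exceeds $\ell$, so the constituent contains all linear characters of $\langle x\rangle$, as required.

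Now let $S=J_2$ and let $\chi$ have degree $224$. Its values on the classes we need are as follows.
\begin{center}
\begin{tabular}{ccccccccc}
$2A$ & $2B$ & $3A$ & $4A$ & $5AB$ & $5CD$ & $10AB$ & $10CD$ & $15AB$\\
\midrule
$0$ & $-4$ & $8$ & $0$ & $-1\pm2\sqrt5$ & $-1\pm\sqrt5$ & $1$ & $0$ & $(1\pm\sqrt5)/2$
\end{tabular}
\end{center}
Let $\sigma$ fix the $5'$-roots of unity and move $\sqrt5$. By Lemma \ref{lemgalois}(a) we only need to consider subgroups $H$ with a quotient of order $5$. By the list of maximal subgroups, such an $H$ lies in $2^{1+4}{:}5$, or in the centralizer $C_5\times A_5$ or $C_5\times D_{10}$ of an element of order $5$. If $H$ is solvable, it lies in one of $2^{1+4}{:}5$, $C_5\times A_4$, $C_5\times S_3$ and $C_5\times D_{10}$. The values above then give $\sum_{1\neq h\in H}|\chi(h)|<224$, so $\chi_H$ contains every linear character. Otherwise $H=C_5\times A_5$. Averaging $\chi$ over the cosets of $A_5$ gives $5$ on $A_5$ and $0$ on the other cosets, and again all linear characters occur. The same holds for $\chi^\sigma$, so $\chi\preceq\chi^\sigma$.
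\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
We use the classification of the finite simple groups and the isomorphisms
\begin{gather*}
A_5\cong\SL_2(4),\quad A_6\cong\Sp_4(2)'\cong\PSL_2(9),\quad A_8\cong\SL_4(2),\quad \SL_3(2)\cong\PSL_2(7),\\
\mathsf{G}_2(2)'\cong\PSU_3(3),\quad {}^2\mathsf{G}_2(3)'\cong\SL_2(8),\quad \PSp_4(3)\cong\PSU_4(2).
\end{gather*}
Propositions \ref{propHC}, \ref{propsmallrank} and \ref{propL2} and Lemma \ref{lemL42} cover all simple groups of Lie type other than $\PSU_4(2)$, $\Sp_6(2)$, $\Omega_8^+(2)$ and the Tits group. Propositions \ref{propalt} and \ref{propspor} cover the Tits group, the sporadic groups and the remaining alternating groups other than $A_9$. Among all these groups, exactly the groups $\SL_2(2^n)$ are almost monomial. \qed

\end{document}
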